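\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unique continuation for Einstein metrics from the Bianchi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the unique continuation theorem of Anderson and
Herzlich: an Einstein metric is determined, up to local isometry, by its
Cauchy data on any open piece of the boundary, whether this lies at finite
distance or at conformal infinity. Both cases reduce to a single first order
differential inequality, which is treated by integration by parts. At finite
distance the metric need only be $C^{3}$.
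\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness in the Cauchy problem for the Riemannian
Einstein equations
\begin{equation}\label{einstein}
\Ric_{g}=\lambda g ,
\end{equation}
with $\lambda$ a given constant. Throughout, $M$ and $\wt M$ are the interiors
of compact connected $(n+1)$-manifolds with boundary, and $U$ is a non-empty
connected open subset of $\partial M$, identified with an open subset of
$\partial\wt M$. Our purpose is to give an elementary proof of the unique
continuation theorem of Anderson and Herzlich, in both of its forms
\cite[Theorems 1.1 and 1.2]{AH}.

The first form deals with metrics which extend to the boundary. Their Cauchy
data are the induced metric $\gamma$ and the second fundamental form $A$ of the
boundary, taken for the inward normal.

\begin{theorem}\label{t1}
Let $g$ and $\wt g$ be solutions of \eqref{einstein} on $M$ and $\wt M$ which
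are $C^{3}$ up to the boundary and have the same Cauchy data $(\gamma,A)$ on
$U$. Then the identity of $U$ extends to an isometry $F$ between neighborhoods
of $U$. Moreover, $F$ continues uniquely as a local isometry along every
piecewise smooth path in $M$ starting in its domain, for as long as the image
path does not reach $\partial\wt M$.
\end{theorem}

The same holds for $F^{-1}$, so the data on $U$ determine the metric up to
local isometry and inclusion. We state this along paths because the
continuation need not be single-valued or injective. In \cite{AH} the metrics
are assumed to be $C^{3,\alpha}$.

The second form deals with $C^{2}$ conformally compact metrics. These are the
metrics $g$ whose product with the square of a boundary defining function
extends to a $C^{2}$ metric on the closure of $M$. Take $\lambda=-n$ and
$n\geq2$; for $n=1$ all solutions are hyperbolic, and so locally isometric. A
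smooth representative $\gamma$ of the conformal infinity determines a normal
form $g=t^{-2}(dt^{2}+g_{t})$ near $\partial M$, with $g_{0}=\gamma$. The
Cauchy data are now $\gamma$ and the coefficient $g_{(n)}$ of $t^{n}$ in the
Fefferman--Graham expansion of $g_{t}$, cf.~\S4.

\begin{theorem}\label{t2}
Let $g$ and $\wt g$ be $C^{2}$ conformally compact solutions of
$\Ric_{g}=-ng$ on $M$ and $\wt M$, with $C^{\infty}$ conformal infinities and
the same Cauchy data $(\gamma,g_{(n)})$ on $U$. Then the identity of $U$
extends to an isometry between neighborhoods of $U$, and the universal covers
of $(M,g)$ and $(\wt M,\wt g)$ are isometric.

The Cauchy data are then determined on all of $\partial M$: near each point,
they are the pull-back by a local diffeomorphism of the data of $\wt g$, for a
suitable representative of its conformal infinity. If $M$ and $\wt M$ are simply
connected, one diffeomorphism $\partial M\to\partial\wt M$ serves for all points.
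\end{theorem}

The idea of the proof is as follows. By the Bianchi identities, the curvature
of an Einstein metric solves a Dirac equation. In a frame parallel along the
normal geodesics, the coefficients of this equation are recovered from the
curvature by ordinary differential equations. This first order system is
already closed, and we never differentiate it. Uniqueness for it requires only
a weighted $L^{2}$ bound on the unknowns themselves, which we prove directly.
A single weight localizes the problem and covers both kinds of boundary.

\medskip

The proof in \cite{AH}, corrected in \cite{AHe}, constructs a foliation of
prescribed mean curvature with harmonic coordinates on the leaves by the
Nash--Moser theorem. It then estimates the lapse and shift, and applies the
unique continuation theorems of Calder\'on \cite{Ca} and Mazzeo \cite{Ma}.
Biquard \cite{Bi} showed that one can work in geodesic coordinates, by coupling
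a second order elliptic equation for $A$ to transport equations; see also
\cite{CD}. His argument uses Mazzeo's Carleman estimate, strengthened to control
second derivatives. It needs a further change of gauge to localize at infinity,
and at finite distance it treats smooth metrics with data on the whole boundary.

Closest to the present argument is that of Wong and Yu \cite{WY}, who adapt an
idea of Alexakis \cite{Al} to continuation from an interior point. They use the
same frame equations as we do, but pass to the second order equation
$\Delta R=R*R$. They must therefore adjoin the differentiated frame equations,
and they then quote a Carleman estimate of Sogge. Jin and Wang \cite{JW} have
recently used an elliptic--transport system for the curvature, frame and
connection at a boundary, for smooth metrics with harmonic curvature. The first
order system itself is familiar from the hyperbolic theory \cite{Fr}. Carleman
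estimates for $d+\delta$ go back to \cite{AKS}. Our proof of one follows the
usual splitting of a Dirac operator into normal and tangential parts,
cf.~\cite[Ch.~8]{BW}, and lens-shaped regions at infinity already appear in
\cite{Ma}. What is gained here is that no gauge is constructed beyond geodesic
coordinates, no equation is prolonged, and no Carleman estimate or uniqueness
theorem for elliptic equations is quoted.

Two further statements of \cite{AH} are not considered. One is the variant of
Theorem \ref{t2} for boundary metrics of finite smoothness
\cite[Theorem 4.1]{AH}. The other is the application to isometry extension
\cite[Theorem 1.3]{AH}, to which counterexamples are given in a recent preprint
of Delay \cite{De}.

The first order system is derived in \S2. Theorems \ref{t1} and \ref{t2} are
proved in \S3 and \S4.

\section{Parallel Frames and Cauchy Data}

Choose coordinates $x$ on $\partial M$, centered at a given point and defined
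on a neighborhood of the closed unit ball $\bar B^{n}$. In both settings,
geodesic coordinates put the metric in the form
\begin{equation}\label{gauss}
g=f^{-2}(dt^{2}+g_{t})\quad\text{on }\ Q=(0,T)\times B^{n},\qquad T\leq1,
\end{equation}
where $f=1$ at finite distance and $f=t$ at conformal infinity. Indices
$a,b,c,d$ range over $0,\dots,n$, indices $i,j,k,l$ range over $1,\dots,n$, and
repeated indices are summed. The symbol $\partial$ denotes the coordinate
gradient in $(t,x)$.

Set $e_{0}=\partial_{t}$. Extend a $\gamma$-orthonormal frame at $t=0$ to
fields $e_{i}=e_{i}^{j}\partial_{j}$ which are parallel for $dt^{2}+g_{t}$ along
the lines $x=const$. The matrix $e=(e_{i}^{j})$ determines $g$. The frame
$E_{a}=fe_{a}$ is $g$-orthonormal and, since $f$ depends only on $t$, it
satisfies $\nabla_{E_{0}}E_{a}=0$ for the connection of $g$. Put
\[
\Gamma_{abc}=g(\nabla_{E_{a}}E_{b},E_{c}),\qquad
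R_{abcd}=g(R(E_{a},E_{b})E_{c},E_{d}).
\]

We view $R=(R_{abcd})$ as a function with values in the fixed Euclidean space
$V=\Lambda^{*}\mathbb R^{n+1}\otimes\Lambda^{2}\mathbb R^{n+1}$. Let
$\sigma_{a}$ be the sum of exterior and interior multiplication by the $a$-th
basis vector, acting on the first factor. These constant matrices are symmetric
and satisfy
\[
\sigma_{a}\sigma_{b}+\sigma_{b}\sigma_{a}=2\delta_{ab}.
\]
In particular, $\sigma_{a}\sigma_{b}$ is skew-symmetric for $a\neq b$. For a
$V$-valued function $u$, define $Du=\sigma_{a}\,e_{a}(u)$.

\begin{lemma}\label{system}
If $g$ satisfies \eqref{einstein}, then
\begin{align}
f\partial_{t}e_{i}^{j}&=-f'e_{i}^{j}-\Gamma_{i0k}e_{k}^{j},\label{s1}\\
f\partial_{t}\Gamma_{abc}&=R_{0abc}-\Gamma_{a0d}\Gamma_{dbc},\label{s2}\\
fDR&=\Gamma*R,\label{s3}
\end{align}
where $*$ is a bilinear map depending only on $n$.
\end{lemma}

\begin{proof}
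Since $\nabla_{E_{0}}E_{a}=0$, one has $[E_{0},E_{a}]=-\Gamma_{a0d}E_{d}$.
Applying this to the function $x^{j}$ gives \eqref{s1}, and inserting it in the
definition of $R(E_{0},E_{a})E_{b}$ gives \eqref{s2}. Next,
$\sigma_{a}\nabla_{E_{a}}R=0$: the exterior part vanishes by the second Bianchi
identity, and the interior part by its contraction, as $\nabla\Ric=0$. The
components of $\nabla_{E_{a}}R$ differ from $fe_{a}(R)$ by terms bilinear in
$\Gamma$ and $R$, which gives \eqref{s3}.
\end{proof}

Now let $\wt g$ be a second solution of the form \eqref{gauss}, with the same
boundary metric and the same frame at $t=0$. Set
\[
u=R-\wt R,\qquad v=(e-\wt e,\ \Gamma-\wt\Gamma),\qquad z=(u,v),\qquad
Lz=(Du,\partial_{t}v).
\]
Subtracting the two copies of \eqref{s3} gives
\[
fDu=\Gamma*R-\wt\Gamma*\wt R-(e_{i}^{j}-\wt e_{i}^{\,j})\,\sigma_{i}f\partial_{j}\wt R ,
\]
while the right sides of \eqref{s1} and \eqref{s2} are polynomials in
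$(e,\Gamma,R)$. Hence, if $e$, $\Gamma$, $R$ and $f\partial R$ are bounded for
both metrics, there is a constant $K$ such that
\begin{equation}\label{ineq}
f\,|Lz|\leq K|z|\quad\text{on }Q .
\end{equation}

At finite distance, these bounds and the initial values are supplied by the
next lemma.

\begin{lemma}\label{data}
Let $f=1$, and let $g$ be a solution of \eqref{einstein} which is $C^{3}$ up to
the boundary. Then $e$, $\Gamma$ and $R$ are $C^{1}$ on $\bar Q$. Their values at
$t=0$ depend only on $\lambda$, $(\gamma,A)$ and the initial frame.
\end{lemma}

\begin{proof}
In the given atlas of $M$ the Christoffel symbols are $C^{2}$. So, therefore,
are the normal exponential map, the functions $(t,x)$ and the fields $E_{a}$.
Thus the scalars $e_{i}^{j}=E_{i}(x^{j})$, $\Gamma_{abc}$ and $R_{abcd}$ are
$C^{1}$, and the proof of Lemma \ref{system}, read in that atlas, is valid at
this regularity.

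At $t=0$, the $\Gamma_{ijk}$ are the connection coefficients of $\gamma$, one
has $\Gamma_{i0j}=-\Gamma_{ij0}=A(e_{i},e_{j})$, and the other $\Gamma_{abc}$
vanish. The Gauss and Codazzi equations give $R_{ijkl}$ and $R_{ijk0}$, and
\eqref{einstein} gives $R_{0ij0}=\lambda\delta_{ij}-R_{kijk}$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Both theorems rest on the following local statement about the operator $L$, in
which the Einstein equations play no role.

\begin{proposition}\label{uc}
Let $e$ be a Lipschitz matrix function on $Q$ with
$|e|,|e^{-1}|,|\partial e|\leq m$, and let $L$ be the associated operator. There
is $\eps=\eps(n,m,T)>0$ with the following property. If $z$ is locally Lipschitz
on $Q$ and
\[
t\,|Lz|\leq K|z|\ \text{ a.e., for some }K,\qquad
z=O(t^{N})\ \text{ for every }N,
\]
then $z=0$ in the region $t<\eps(1-|x|^{2})$.
\end{proposition}

For $0<2\eps\leq T$, put
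\[
\rho=1-|x|^{2},\qquad s=t/\rho,\qquad \Omega=\{s<2\eps\}\subset Q .
\]
Below, $\|\cdot\|$ is the $L^{2}$ norm on $\Omega$ for Lebesgue measure, and $C$
denotes constants depending only on $n$ and $m$. On the lens $\Omega$ one has
\begin{equation}\label{lens}
1+|\partial s|\leq C/\rho\leq C\eps/t .
\end{equation}

\begin{lemma}\label{carleman}
If $\eps$ is small enough in terms of $n$ and $m$, then for all $\tau\geq1$ and
all Lipschitz $z$ with compact support in $\Omega$,
\begin{equation}\label{carl}
\tau\,\|t^{-1}s^{-\tau}z\|^{2}\leq2\,\|s^{-\tau}Lz\|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
The two components of $z=(u,v)$ are treated separately. For $w=s^{-\tau}v$,
\[
|s^{-\tau}\partial_{t}v|^{2}=|\partial_{t}w+\tau t^{-1}w|^{2}
\geq\tau t^{-1}\partial_{t}|w|^{2},
\]
and the right side integrates to $\tau\|w/t\|^{2}$, as required.

The computation for $u$ is the same, up to terms of the following kind. Let
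$w=s^{-\tau}u$, let $\beta$ be a Lipschitz field of skew-symmetric matrices, and
let $\partial_{\mu},\partial_{\nu}$ be coordinate derivatives. Then
\begin{equation}\label{skew}
\Big|\int\langle\beta\,\partial_{\mu}w,\partial_{\nu}w\rangle\Big|
\leq\int|\partial\beta|\,|w|\,|\partial w| .
\end{equation}
Indeed, by approximation one may take $w$ smooth, and then integrate the identity
\[
\partial_{\mu}\langle\beta w,\partial_{\nu}w\rangle
-\partial_{\nu}\langle\beta w,\partial_{\mu}w\rangle
=2\langle\beta\,\partial_{\mu}w,\partial_{\nu}w\rangle
+\langle(\partial_{\mu}\beta)w,\partial_{\nu}w\rangle
-\langle(\partial_{\nu}\beta)w,\partial_{\mu}w\rangle .
\]

Let $y_{a}=t\,e_{a}(\log s)$, so that $y_{0}=1$ and $y_{i}=-s\,e_{i}(\rho)$. Then
$1\leq|y|\leq C$, and $|\partial y|\leq C\eps/t$ by \eqref{lens}. With
$\sigma(y)=y_{a}\sigma_{a}$, one has
\[
P:=s^{-\tau}Du=Dw+\tau t^{-1}\sigma(y)w .
\]
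The symmetric matrix $\sigma(y)$ has square $|y|^{2}$, and
\[
\sigma(y)P=Yw+\big(Zw+\tau t^{-1}|y|^{2}w\big),\qquad\text{where }\
Y=y_{a}e_{a},\quad Z=\sum_{a\neq b}y_{a}\sigma_{a}\sigma_{b}\,e_{b}.
\]
The inequality $|p+q|^{2}\geq2\langle p,q\rangle$ therefore gives
\[
|P|^{2}\geq\tau t^{-1}Y|w|^{2}+2|y|^{-2}\langle Zw,Yw\rangle .
\]
Integrate this over $\Omega$. For the first term on the right, use
\[
-\dv(t^{-1}Y)=t^{-2}-t^{-1}\dv Y\geq(1-C\eps)\,t^{-2}.
\]
The second is a sum of terms as in \eqref{skew}, with
$|\partial\beta|\leq C\eps/t$ by \eqref{lens}. Hence
\begin{equation}\label{main}
(1-C\eps)\,\tau\|w/t\|^{2}\leq\|P\|^{2}+C\eps\,\|w/t\|\,\|\partial w\| .
\end{equation}

To estimate $\partial w$, apply \eqref{skew} to the second sum in
\[
|Dw|^{2}=\sum_{a}|e_{a}w|^{2}
+\sum_{a\neq b}\langle\sigma_{b}\sigma_{a}e_{a}w,e_{b}w\rangle .
\]
This gives $\|\partial w\|^{2}\leq C\|Dw\|^{2}+C\|w\|\|\partial w\|$, and so, as
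$\tau/t\geq1$,
\[
\|\partial w\|\leq C\big(\|Dw\|+\|w\|\big)\leq C\big(\|P\|+\tau\|w/t\|\big).
\]
Substituting in \eqref{main},
\[
\tau\|w/t\|^{2}\leq\|P\|^{2}+C\eps\big(\|P\|^{2}+\tau\|w/t\|^{2}\big),
\]
and it suffices to take $C\eps\leq1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uc}]
Let $\chi=\chi(s)$ be a smooth cutoff, equal to $1$ for $s\leq\eps$ and to $0$
for $s\geq3\eps/2$. Then \eqref{carl} holds for $\chi z$, with both sides
finite. To see this, cut off once more between $t=\delta$ and $t=2\delta$, which
makes the support compact in $\Omega$. The error tends to $0$ with $\delta$,
because $s^{-\tau}\leq t^{-\tau}$ and $z=O(t^{N})$ for all $N$.

By \eqref{lens}, $|L(\chi z)-\chi Lz|\leq C'|z|/t$ with $C'$ independent of
$\tau$, and this difference is supported in $\{s\geq\eps\}$. Thus \eqref{carl}
and the hypothesis on $Lz$ give
\[
\big(\sqrt{\tau/2}-K\big)\,\|t^{-1}s^{-\tau}\chi z\|\leq C'\eps^{-\tau}\|z/t\| .
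\]
The norm on the left is at least $\eps^{-\tau}\|z\|_{L^{2}(\{s<\eps\})}$.
Letting $\tau\to\infty$ proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $F$ be the map which identifies collars over $U$ by means of the two normal
exponential maps, and work in a cylinder $Q$ based at any point of $U$. By Lemma
\ref{data}, $z$ is $C^{1}$ on $\bar Q$, vanishes at $t=0$, and satisfies
\eqref{ineq} with $f=1$.

Let $m$ bound $e$, $e^{-1}$ and $\partial e$, and let $\eps=\eps(n,m,T)$. Extend
$z$ by zero to $t<0$, extend $e$ to be independent of $t$ there, and translate
both by $\eps/2$ in the positive $t$ direction. The bound $m$ is unchanged. The
translate of $z$ is Lipschitz, vanishes for $t\leq\eps/2$, and satisfies
$t|Lz|\leq K|z|$ on $Q$, so Proposition \ref{uc} applies. Translating back,
$z=0$ for $t<\eps(\frac12-|x|^{2})$. In particular $e=\wt e$ there, so $F$ is an
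isometry near each point of $U$.

The continuation of $F$ is standard. Einstein metrics are real-analytic in
interior harmonic and normal coordinates \cite[Theorem 5.2]{DK}; for surfaces
this is clear, as the curvature is constant. Suppose $F$ has been continued to a
point $p$, and $r$ is less than the injectivity radii at $p$ and $F(p)$. Then
$\exp_{F(p)}\circ\, dF_{p}\circ\exp_{p}^{-1}$ is analytic on $B_{r}(p)$ and
agrees with $F$ near $p$, so it is an isometry on all of $B_{r}(p)$. The radius
$r$ is uniform on compact subsets of $M$ and $\wt M$, so the process can stop
only when the image path reaches $\partial\wt M$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We use the two standard facts which define the Cauchy data at infinity. They
are also the starting point of \cite{AH} and \cite{Bi}. Let $g$ be as in Theorem
\ref{t2}, and let $\gamma$ be a smooth representative of its conformal infinity.

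\begin{itemize}
\item[(a)] After a diffeomorphism of a collar which fixes $\partial M$, one has
$g=t^{-2}(dt^{2}+g_{t})$, where $g_{0}=\gamma$ and $g_{t}$ is a smooth function
of $(x,t,t^{n}\log t)$ up to $t=0$; see \cite[Theorem A]{CDLS}.
\item[(b)] In the resulting expansion of $g_{t}$ in the functions
$t^{p}(\log t)^{q}$, every coefficient is determined locally on $\partial M$ by
$\gamma$ and the coefficient $g_{(n)}$ of $t^{n}$. This is the formal recursion
of Fefferman and Graham \cite{FG}; see also \cite{Ki}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t2}]
Put both metrics in the form (a), and work in a cylinder $Q$ based at any point
of $U$, now with $f=t$. The frame solves the linear equation
\begin{equation}\label{frame}
\partial_{t}e_{i}=-\tfrac12\,g_{t}^{-1}(\partial_{t}g_{t})\,e_{i}.
\end{equation}
Since $n\geq2$, (a) shows that $g_{t}$ and $\partial_{t}g_{t}$ remain bounded
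under any number of the derivatives $t\partial_{t}$, $\partial_{j}$. By
\eqref{frame}, the same holds for $e$, $e^{-1}$ and $\partial_{t}e$. By the
Koszul formula for the frame $te_{a}$, the functions $\Gamma$, $R$ and
$t\partial R$ are universal polynomials in $e$, $e^{-1}$ and the derivatives of
$e$ along $t\partial_{t}$, $t\partial_{j}$ of order at most three. They are
therefore bounded, and \eqref{ineq} holds.

By (b), $g_{t}-\wt g_{t}$ and all its derivatives are $O(t^{N})$ for every $N$.
By \eqref{frame} this passes to $e-\wt e$, and hence to $z$. Proposition
\ref{uc} now gives $g=\wt g$ near each point of $U$. Both metrics are complete
and real-analytic. An isometry between connected open subsets of complete, simply
connected, analytic Riemannian manifolds extends to a global isometry
\cite[Ch.~VI, Cor.~6.4]{KN}, so the universal covers are isometric.

It remains to read off the data on the rest of $\partial M$. Let $Q$ be a
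cylinder based at any point of $\partial M$. As $Q$ is simply connected, the
isometry of the covers induces a local isometry $F:Q\to\wt M$. If
$F(t,x)\to\partial\wt M$ as $t\to0$ for each $x$, then Lemma \ref{ext} below gives
the claim. Otherwise $F(t_{k},x)\to q\in\wt M$ for some $x$ and some $t_{k}\to0$.
The curvature of $g$ tends to $-1$ on the unit balls about $(t_{k},x)$, so
$\wt g$ has curvature $-1$ near $q$, and by analyticity both metrics are
hyperbolic. In that case apply Lemma \ref{ext} to their developing maps. It shows
that, near every boundary point, the data of both metrics are those of the
Poincar\'e ball, whose isometry group is transitive on the sphere at infinity.

Finally, if $M$ and $\wt M$ are simply connected, then $F$ is a global isometry,
hence proper, and the lemma applies to both $F$ and $F^{-1}$.
\end{proof}

The lemma just used is the familiar fact that isometries extend to conformal
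infinity. It is independent of unique continuation, and we include a proof for
completeness.

\begin{lemma}\label{ext}
Let $F:(Q,g)\to(\wt M,\wt g)$ be a local isometry such that
$F(t,x)\to\partial\wt M$ as $t\to0$, for each $x$. Then $F$ extends to $t=0$. Its
boundary value $\psi$ is a smooth conformal local diffeomorphism, which carries
$(\gamma,g_{(n)})$ to the data of $\wt g$ for the representative $\psi_{*}\gamma$.
\end{lemma}

\begin{proof}
Write $\wt g=r^{-2}(dr^{2}+h_{r})$ as in (a), with coordinates $(r,y)$. For
fixed $x$, the curve $F(t,x)$ is a geodesic with arclength $\ell=-\log t$. Let
$\xi\,dr/r+\eta_{j}dy^{j}$ be its momentum, so that
$\xi^{2}+r^{2}|\eta|^{2}=1$, where the norm is that of $h_{r}$. Hamilton's
equations give
\[
dr/d\ell=r\xi,\qquad d\xi/d\ell=-(1-\xi^{2})(1+O(r)).
\]
Since $r\to0$, $\xi$ is eventually negative and non-increasing, so $r$ and
$1+\xi$ decay exponentially in $\ell$. The same equations then show that
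$\omega=r/t$ has a finite positive limit and that $1+\xi=O(t^{2})$. Thus $\eta$
is bounded. In the variable $t$, Hamilton's equations read
\[
\partial_{t}\omega=-\frac{t\omega^{3}|\eta|^{2}}{1+\sqrt{1-t^{2}\omega^{2}|\eta|^{2}}},
\qquad \partial_{t}y=-t\omega^{2}\eta^{\sharp},\qquad
\partial_{t}\eta=\tfrac12t\omega^{2}\,\partial_{y}|\eta|^{2}.
\]
By (a), the right sides and all their derivatives in $(\omega,y,\eta)$ are
continuous up to $t=0$. Hence $\omega$ and $y$ are $C^{1}$ up to $t=0$ and
smooth in $x$. The identity $F^{*}(dr^{2}+h_{r})=\omega^{2}(dt^{2}+g_{t})$ now
shows that $F$ is a local diffeomorphism up to the boundary and that $\psi$ is
conformal. Thus $F$ puts $\wt g$ in the normal form (a) belonging to
$\psi_{*}\gamma$, and the two expansions correspond under $\psi$.
\end{proof}

\end{document}
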